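# Inverting the multicover bifiltration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multicover bifiltration of a finite set $A\subset\mathbb R^d$ records, for all $r$ and $k$, the region covered at least $k$ times by the balls of radius $r$ around $A$. We show that for almost every $A$ with at least $d+2$ points, its homology loses no information. The numbers of connected components of the $k$-fold covers with $k\le d+1$, as functions of $r$, determine $A$ up to isometry among all finite subsets of $\mathbb R^d$. For fixed $d\geq 2$, the set can be recovered in polynomial time, and the inverse is Lipschitz at almost every $A$. The depth $d+1$ is optimal: depth $d$ leaves finitely many candidates, sometimes exponentially many, and smaller depths can leave a continuum. We also show that the multicover bifiltration of a closed submanifold detects its $C^{1,\alpha}$ regularity and determines its reach up to a factor depending only on $d$.

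## 1 Introduction

Fix $d\ge2$ and a set $A\subset\mathbb R^d$ of $n$ points, called *sites*. Write $B(x,r)$ for the closed ball with center $x$ and radius $r$. For $r\ge0$ and $k\ge1$, the *$k$-fold cover* is
$$\mathrm{Cov}_{r,k}=\{x\in\mathbb R^d : |A\cap B(x,r)|\ge k\}.$$
These spaces form the *multicover bifiltration* $\mathrm{Cov}$. Its simplest topological invariant is the Hilbert function in degree zero,
$$h_k(r)=h^A_k(r)=\text{the number of connected components of }\mathrm{Cov}_{r,k}.$$
This function involves neither a coordinate system nor an ordering of the sites. It therefore agrees on *congruent* sets, that is, sets related by an isometry of $\mathbb R^d$.

Our main result is a converse. If $n\ge d+2$ and $A$ avoids an algebraic hypersurface, then $h_1,\dots,h_{d+1}$ determine $A$ up to congruence. In the plane, for example, it suffices to count the components of the single, double and triple covers, however many sites there are.

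### 1.1 Motivation and prior work

The multicover bifiltration [15, 25] extends the union-of-balls filtration, which is the case $k=1$, and is robust to outliers [3]. Corbet, Kerber, Lesnick and Osang [11] gave combinatorial models of size $O(n^{d+1})$. When $k$ is bounded by a constant, their models have size $O(n^{\lceil d/2\rceil})$, matching the worst case of a Delaunay triangulation. Sparse approximations followed [1, 7]. Much less is known about what the resulting invariants say about the data. The conclusion of [11] asks whether they encode geometry, and names reach and differentiability as test cases.

This is an instance of the inverse problem for persistent homology [21]. For $k=1$, a great deal can be lost: Smith and Kurlin [26] exhibit generic families of point sets with identical one-dimensional persistence. Beers, Harrington, Leygonie, Lim and Theran [2] relate the problem to rigidity theory. They prove that a generic set is determined by its Rips barcodes if an associated graph is globally rigid, and they characterize local identifiability from Čech barcodes. These conditions fail on open sets of configurations.

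Injectivity can be obtained by supplying more structure. The persistent homology transform [28] indexes barcodes by directions in space, and distributed persistence [27] indexes them by labeled subsets of the data. Closer to our setting is the density fingerprint [14], a generically complete invariant of periodic sets. It is built from the volumes of the $k$-fold covers rather than their topology.

We draw on the theory of unlabeled distances. Boutin and Kemper [6] showed that a generic set is determined by the list of all its pairwise distances. Gortler, Theran and Thurston [18] extended this to the edge lengths of any generically globally rigid graph. Their theorem gives no efficient algorithm, and realizing a graph from edge lengths is NP-hard even with labels [23]. If the graph can be built by trilateration, however, one can search the list for tuples with vanishing Cayley–Menger determinant [13, 17]. We use this test as a subroutine.

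For generic $A$, every pairwise distance appears as a jump of some $h_k$ with $k\le n$. So [6] already suggests that the full bifiltration is complete. At bounded depth the situation is different. In the plane only $O(n)$ jumps remain, we are not told which sites cause them, and some of them are circumradii rather than distances.

Finally, the relation between the measure of small balls and smoothness is a classical subject of geometric measure theory. See Semmes [24], David, Kenig and Toro [12], and Preiss, Tolsa and Toro [22]. These works use two-sided estimates for balls centered on the support. The multicover bifiltration supplies a different quantity, the largest mass of a ball with arbitrary center.

### 1.2 Contributions

First, we prove that $h_1,\dots,h_{d+1}$ determine almost every $A$ among all finite subsets of $\mathbb R^d$, including degenerate ones (Theorem 3). The main observation is that each distance either causes a jump or is forced by strictly shorter distances (Lemma 7). This leads to a polynomial-time algorithm that reads the jumps in increasing order (Proposition 8). It also yields a converse to the stability theorem at almost every $A$ (Theorem 10).

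Second, we show that $d+1$ is the exact threshold (Theorem 11). The first $d$ covers determine almost every $A$ up to finitely many choices. On an open set of configurations there are at least $2^{n-d-1}$ choices, even if the truncated bifiltration is known up to weak equivalence. With fewer covers there are uncountably many.

Third, we consider the information that survives in the limit of large noisy samples. For the uniform measure on a closed $C^1$ submanifold, the support of the Hilbert function determines the dimension and volume. It also determines whether the manifold is $C^{1,\alpha}$, for each $\alpha\in(0,1]$, and gives the reach up to a factor depending only on $d$ (Theorem 14). In this setting, the question of [11] thus has a positive answer for both of its test cases.

## 2 Background

### 2.1 Filtrations

Two bifiltrations are *weakly equivalent* if they are joined by a zigzag of natural transformations whose components are homotopy equivalences. In that case all their persistent homology modules are isomorphic. We write $\mathrm{Cov}^{\le K}$ for the restriction of $\mathrm{Cov}$ to $1\le k\le K$.

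For fixed $k$, the module $H_0(\mathrm{Cov}_{\bullet,k})$ has a finite barcode of half-open intervals, and $h_k(r)$ counts the bars containing $r$. For $n$-point sets $A$ and $B$, let $\delta(A,B)$ be the largest bottleneck distance between these barcodes over $k\le d+1$. Let
$$d_{\rm iso}(A,B)=\min_{g,\pi}\max_i\|a_i-g(b_{\pi(i)})\|,$$
where $g$ ranges over isometries and $\pi$ over permutations. Moving each site by at most $\eta$ changes the distance to the $k$-th nearest site by at most $\eta$. The stability theorem [10] therefore gives
$$\delta(A,B)\le d_{\rm iso}(A,B).\tag{1}$$
This remains true if sites may coincide and are counted with multiplicity.

### 2.2 Distances and enclosing balls

For a pair of sites $e=\{u,v\}$, let $x_e=\|u-v\|^2$. We write $\mathbb Q(A)$ for the field generated by these squared distances.

Let $Z$ be the symmetric $m\times m$ matrix with zero diagonal and off-diagonal variables $z=(z_{ij})_{i<j}$. Put
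$$\Delta_m(z)=\det Z,\qquad \mathrm{CM}_m(z)=\det\begin{pmatrix}0&\mathbf 1^T\\ \mathbf 1&Z\end{pmatrix},\qquad \Phi_m(y,z)=y\,\mathrm{CM}_m(z)+2\Delta_m(z).$$
We use two classical facts about the squared distances $z$ of a set $T$ of $m\geq 2$ points. The Cayley–Menger determinant $\mathrm{CM}_m(z)$ vanishes exactly when $T$ is affinely dependent. Otherwise, the squared diameter $w(T)$ of the smallest sphere through $T$ is the unique solution $y$ of $\Phi_m(y,z)=0$. For a pair, $w(e)=x_e$.

Let $\rho(S)$ be the radius of the smallest ball containing a finite set $S$, and suppose $|S|\ge2$. The center of this ball lies in the convex hull of the points of $S$ on its boundary. By Carathéodory's theorem, the boundary is the smallest sphere through an affinely independent set $T\subseteq S$ with $2\le|T|\le d+1$. We call $T$ a *support* of $S$. It satisfies $4\rho(S)^2=w(T)$.

A configuration $(b_1,\dots,b_n)$ is in *standard position* if $b_1=0$ and, for $1\le i\le d$, the $i$-th coordinate of $b_{i+1}$ is nonnegative and its later coordinates vanish. Every configuration can be moved to standard position by an isometry. For $n\ge d+1$, the number of coordinates not forced to vanish is
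$$N=dn-\binom{d+1}2 .$$

### 2.3 Multicovers

**Theorem 1** (Multicover Nerve Theorem [3, 9, 25]). *The bifiltration $\mathrm{Cov}$ is weakly equivalent to the bifiltration of order complexes of the posets*
$$\mathcal P_{r,k}=\{S\subseteq A: |S|\ge k,\ \rho(S)\le r\},$$
*ordered by inclusion.*

To count components, a graph suffices. The vertices of $G_{r,k}$ are the $k$-subsets $Y\subseteq A$ with $\rho(Y)\le r$. Two vertices $Y,Y'$ are adjacent if $|Y\cup Y'|=k+1$ and $\rho(Y\cup Y')\le r$. Define $G_{<r,k}$ in the same way with strict inequalities.

**Lemma 2.** *The graph $G_{r,k}$ has $h_k(r)$ components. For $r>0$, the number of components of $G_{<r,k}$ is the left limit $h_k(r-)$.*

*Proof.* The space $\mathrm{Cov}_{r,k}$ is the union of the nonempty compact convex sets $\bigcap_{a\in Y}B(a,r)$, one for each vertex $Y$. The sets of $Y$ and $Y'$ meet exactly when $\rho(Y\cup Y')\le r$. In that case, exchanging one element at a time within $Y\cup Y'$ gives a path from $Y$ to $Y'$ in $G_{r,k}$. This proves the first claim. The second follows because $\rho$ takes finitely many values. ∎

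The *jump set* of depth $K$ is
$$J_K(A)=\{4r^2: r>0,\ h_k(r)\ne h_k(r-)\text{ for some }k\le K\}.$$
By Lemma 2, each of its elements is $w(T)$ for some affinely independent $T\subseteq A$. In particular, $J_K(A)\subset\mathbb Q(A)$ for every finite $A$.

## 3 Reconstruction from $d+1$ covers

Call $A$ *transcendental* if its $dn$ coordinates are algebraically independent over $\mathbb Q$. Almost every configuration is transcendental.

**Theorem 3.** *Let $d\ge2$ and $n\ge d+2$. There is a nonzero polynomial $f$ on $(\mathbb R^d)^n$ with the following property. Let $A$ be an $n$-point set that is transcendental or satisfies $f(A)\ne0$. Then every finite set $B\subset\mathbb R^d$ with*
$$h^B_k=h^A_k\qquad\text{for }k=1,\dots,d+1$$
*is congruent to $A$.*

By Fubini's theorem, the hypothesis holds almost surely if the sites are drawn independently from distributions that give measure zero to every algebraic hypersurface. This covers any data perturbed by independent noise with a density. For such data, every quantity invariant under congruence is almost surely a function of $h_1,\dots,h_{d+1}$.

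The proof has two stages. We give explicit conditions under which an algorithm recovers $A$ from $J_{d+1}(A)$. We then show that if $A$ is transcendental, any competitor $B$ satisfies these conditions too.

### 3.1 Generic sites

**Definition 4.** The set $A$ is *generic* if the following hold.

- **(G1)** Every $T\subseteq A$ with $2\le|T|\le d+1$ is affinely independent, and the numbers $w(T)$ are pairwise distinct.
- **(G2)** For $3\le m\le d+1$, the polynomial $\Phi_m$ does not vanish when its $\binom m2+1$ arguments are the squared lengths of distinct pairs of sites.
- **(G3)** Let $\varphi$ be an injection from the pairs in $\{1,\dots,d+2\}$ to the pairs of sites. If $\mathrm{CM}_{d+2}\big((x_{\varphi(ij)})_{i<j}\big)=0$, then $\varphi$ is induced by an injection $\{1,\dots,d+2\}\to A$.

After clearing denominators in (G1), these conditions say that finitely many integer polynomials in the squared distances do not vanish. For fixed $d$, there are $O(n^{(d+1)(d+2)})$ of them, each of bounded degree. We call them the *test polynomials*.

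We must check that generic sets exist. Call a set $E$ of pairs *sparse* if, for every nonempty $E'\subseteq E$, some index lies in at least one and at most $d$ pairs of $E'$. The next lemma is standard in rigidity theory.

**Lemma 5.** *If $E$ is sparse, the map $A\mapsto(x_e)_{e\in E}$ is a submersion at every configuration in which any $d+1$ sites are affinely independent. In particular, the polynomials $x_e$, $e\in E$, are algebraically independent.*

*Proof.* Suppose that a linear combination of the gradients vanishes, and that the set $E'$ of pairs with nonzero coefficient is nonempty. Choose an index $p$ lying in between $1$ and $d$ pairs of $E'$. The components of the gradients belonging to $a_p$ give a dependence among at most $d$ vectors $a_p-a_q$. This contradicts affine independence. ∎

The part of the following lemma concerning (G3) is essentially due to Boutin and Kemper [6]; see also [17]. We include a direct proof.

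**Lemma 6.** *No test polynomial vanishes identically on $(\mathbb R^d)^n$. In particular, transcendental sets are generic.*

*Proof.* For (G1), affine independence is clear. If $T\ne T'$, we may assume that there is a site in $T\setminus T'$. Moving it far away makes $w(T)$ large and leaves $w(T')$ fixed.

A graph of minimum degree at least $d+1$ has at least $\binom{d+2}2$ edges, with equality only for the complete graph on $d+2$ vertices. So every other set of at most $\binom{d+2}2$ pairs is sparse. Since $\binom{d+1}2+1<\binom{d+2}2$, Lemma 5 settles (G2). It also settles (G3), unless the image of $\varphi$ consists of all pairs among $d+2$ sites.

In the remaining case, regard $\varphi$ as a permutation of the pairs in $\{1,\dots,d+2\}$. Let $P=\mathrm{CM}_{d+2}$, and let $P'$ be obtained from $P$ by permuting the variables by $\varphi$. Assume that $P'$ vanishes on all configurations in $\mathbb R^d$. We show that $\varphi$ comes from a permutation of the indices.

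Fix a pair $e=\{u,v\}$. Both polynomials are quadratic in $x_e$. Let $c_e$ and $c'_e$ be their leading coefficients. Expanding the determinant shows that $-c_e$ is the Cayley–Menger determinant of the other $d$ points.

Take a configuration in general position and reflect $u$ in the hyperplane through those $d$ points. This changes $x_e$ and no other squared distance. By Lemma 5, the other squared distances range over a nonempty open set. On that set, $c_eP'-c'_eP$ has two roots in $x_e$ and degree at most one in $x_e$, so it is the zero polynomial. Hence $P'/P=c'_e/c_e$ does not depend on $x_e$. As $e$ was arbitrary, $P'/P$ is constant. Thus $\varphi$ permutes the monomials of $P$.

Since $d\ge2$, the polynomial $c_e$ is nonconstant. By symmetry, it involves exactly the variables $x_{e'}$ with $e'\cap e=\emptyset$. So for $e'\ne e$, the product $x_e^2x_{e'}$ divides a monomial of $P$ exactly when $e$ and $e'$ are disjoint. It follows that $\varphi$ preserves whether two pairs intersect.

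Call the $d+1$ pairs containing a given index a *star*. The image of a star is a pairwise intersecting family. It is therefore a star or, if $d=2$, possibly a triangle. For $d=2$, setting $x_{14}=x_{24}=x_{34}=0$ turns $P$ into $-2x_{12}x_{13}x_{23}$, so triangles give monomials of $P$. Stars do not, because a term of the determinant takes only one entry from each row and one from each column. Thus $\varphi$ permutes the stars. Each pair is the intersection of two stars, so $\varphi$ is induced by a permutation of the indices. ∎

### 3.2 Distances that cause no jump

Most distances do not appear in $J_K(A)$. The next lemma shows that whenever one is missing, its endpoints are joined by a chain of overlapping sets in which all distances are shorter.

**Lemma 7.** *Suppose that $A$ satisfies* (G1). *Let $K\ge1$, and let $e=\{u,v\}$ be a pair with $x_e\notin J_K(A)$. Then there are $(K+1)$-subsets $X_1,\dots,X_t$ of $A$ such that*

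1. *$u\in X_1$ and $v\in X_t$;*
2. *$|X_i\cap X_{i+1}|\ge K$ for $1\le i<t$;*
3. *all squared distances within each $X_i$ are strictly less than $x_e$.*

*Proof.* Let $r=\|u-v\|/2$. Let $S$ be the set of sites in the closed ball with diameter $uv$, and put $s=|S|$. By (G1), a set $X$ with $\rho(X)=r$ has support $e$. Therefore
$$\rho(X)=r\iff e\subseteq X\subseteq S.\tag{2}$$
In particular, $\rho(X)<r$ for every nonempty $X\subseteq S$ that omits $u$ or $v$. Note also that condition 3 follows from $\rho(X_i)<r$. We distinguish three cases.

Suppose $s\le K$. By (2), the graph $G_{r,s}$ is $G_{<r,s}$ together with the isolated vertex $S$. So $h_s$ jumps at $r$, contrary to the hypothesis.

Suppose $s\ge K+2$. Choose a $K$-subset $W$ of $S\setminus e$, and take $X_1=W\cup\{u\}$ and $X_2=W\cup\{v\}$.

Suppose finally that $s=K+1$. By (2), the graph $G_{r,K}$ is the union of $G_{<r,K}$ and the complete graph on the $K$-subsets of $S$. Exactly two of these subsets, $S\setminus\{v\}$ and $S\setminus\{u\}$, are vertices of $G_{<r,K}$. If they lay in different components of $G_{<r,K}$, then $h_K$ would drop by one at $r$. Hence $G_{<r,K}$ contains a path
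$$S\setminus\{v\}=Y_0,\ Y_1,\ \dots,\ Y_t=S\setminus\{u\}$$
with $t\geq1$. Take $X_i=Y_{i-1}\cup Y_i$. ∎

For $K=d+1$, consecutive sets in the chain share an affine basis of $\mathbb R^d$. The shapes of the sets $X_i$ then determine the shape of their union, and with it $x_e$.

### 3.3 Computation

The input of our algorithm is $d$ and the set of numbers $J=J_{d+1}(A)$ for a generic $A$. It does not need to know which function jumps at a given value, or by how much. The algorithm maintains a set $L$ of numbers, all of which will be squared distances of $A$. By (G1), each belongs to a unique pair of sites.

A *cell* is a set of $\binom{d+2}2$ elements of $L$ on which $\mathrm{CM}_{d+2}$ vanishes in some arrangement. By (G3), cells correspond exactly to the $(d+2)$-subsets $X\subseteq A$ whose squared distances all lie in $L$. Moreover, any such arrangement is the squared distance matrix of $X$ for some ordering of its sites.

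Two cells are *adjacent* if they share exactly $\binom{d+1}2$ numbers. This means that the corresponding sets share $d+1$ sites. The rows of the two matrices that belong to the shared sites can be matched from the numbers alone. Indeed, each such row contains $d\ge2$ shared numbers, and two different pairs containing a site determine that site.

We can therefore *assemble* each connected component of the adjacency graph. We place one cell and then proceed along a spanning tree. Each further cell has $d+1$ affinely independent points already placed, and its remaining point is determined by its distances to them. By induction, the result is a congruent copy of the union of the sets $X$ in the component.

Assembly needs only field operations. We use affine coordinates with respect to $d+1$ points of the first cell, whose Gram matrix is a linear function of their squared distances. A point $q$ with known distances to placed points $p_0,\dots,p_d$ is then the solution of the linear system
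$$2\langle p_i-p_0,\,q-p_0\rangle=\|p_i-p_0\|^2+\|q-p_0\|^2-\|q-p_i\|^2,\qquad i=1,\dots,d.$$

To *saturate* $L$, we assemble every component and add to $L$ all nonzero squared distances within each assembled set. We repeat this until $L$ no longer changes.

The algorithm starts with $L=\emptyset$ and treats the elements $y\in J$ in increasing order:

1. If $y\in L$, do nothing.
2. Otherwise, if $\Phi_m(y,z)=0$ for some $3\le m\le d+1$ and some tuple $z$ of distinct elements of $L$, discard $y$.
3. Otherwise, insert $y$ into $L$ and saturate.

At the end, it assembles the cells of $L$ once more and returns the squared distance matrix of the result.

**Proposition 8.** *If $A$ is generic and $n\ge d+2$, the algorithm returns the squared distance matrix of $A$ for some ordering of the sites. In particular, $\mathbb Q(A)=\mathbb Q(J_{d+1}(A))$.*

*Proof.* We maintain the following invariant: $L$ is saturated, consists of squared distances of $A$, and contains every squared distance among the elements of $J$ treated so far. This holds initially.

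Let $y$ be the next element of $J$, or $y=\infty$ if none is left. We claim that $L$ contains every squared distance less than $y$. If not, let $x_e<y$ be the smallest one missing, with $e=\{u,v\}$. By the invariant, $x_e\notin J$. Apply Lemma 7 with $K=d+1$. By minimality of $x_e$, each $X_i$ gives a cell, and consecutive cells are equal or adjacent. So $u$ and $v$ belong to one assembled set. As $L$ is saturated, $x_e\in L$, a contradiction.

Now suppose that $y$ is finite, and write $y=w(T)$. If $|T|\ge3$, then all squared distances in $T$ are at most $y$. By (G1), they are distinct and less than $y$. They lie in $L$ by the claim, so step 2 discards $y$. If $|T|=2$ and $y\notin L$, then (G2) shows that step 2 does not apply, so step 3 inserts $y$. Saturation adds only squared distances of $A$. Thus the invariant is preserved.

For $y=\infty$, the claim says that $L$ contains all squared distances. Every $(d+2)$-subset of $A$ then gives a cell, and the adjacency graph is connected. So the final assembly is a copy of $A$. Only field operations were used, which proves the last assertion. ∎

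**Complexity.** Let $d$ be fixed. We have $|L|\le n^2$ and $|J|=O(n^{d+1})$. Step 2 takes $O(n^{d(d+1)})$ operations per element. A round of saturation takes $O(n^{(d+1)(d+2)})$ operations by exhaustive search, and there are $O(n^2)$ rounds in total. The algorithm thus uses $O(n^{(d+1)(d+2)+2})$ arithmetic operations and comparisons.

**Precision.** Real numbers of infinite precision are not essential. Suppose that the sites have integer coordinates of absolute value at most $U$, where $U\geq2$. Suppose also that each coordinate is drawn independently and uniformly from its own set of $W$ integers. By Lemma 6 and the Schwartz–Zippel lemma, $A$ is generic with probability $1-O(n^{(d+1)(d+2)}/W)$. So $O(\log n)$ random bits per coordinate suffice.

Every number the algorithm handles is a fixed rational function of boundedly many coordinates, and has $O(\log U)$ bits. The running time is therefore polynomial in the bit model. Moreover, the values $w(T)$ are fractions with numerator and denominator $U^{O(1)}$, so all bars have length at least $U^{-O(1)}$. It is then enough to know the $d+1$ barcodes up to bottleneck distance $U^{-C}$, for a suitable $C=C(d)$. Deleting the bars of length at most $2U^{-C}$ and rounding the values $4r^2$ at the remaining endpoints by continued fractions recovers the barcodes exactly.

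### 3.4 Uniqueness among all point sets

Proposition 8 distinguishes generic sets from one another. To exclude degenerate competitors, we adapt a dimension argument from [17, 18].

**Lemma 9.** *Let $A,B\subset\mathbb R^d$ have $n\geq d+2$ points each. Suppose that $A$ is transcendental and that every squared distance of $A$ is algebraic over $\mathbb Q(B)$. Then $B$ is generic.*

*Proof.* The pairs $\{i,j\}$ with $0<j-i\le d$ form a sparse set, as one sees by considering the largest index in a subset of them. There are $N$ such pairs. By Lemma 5, their squared lengths in $A$ are algebraically independent over $\mathbb Q$. So $\mathbb Q(B)$ has transcendence degree at least $N$.

Move $B$ to standard position. Its $N$ free coordinates generate a field containing $\mathbb Q(B)$, so they are algebraically independent. Each test polynomial is invariant under isometries and, by Lemma 6, is not identically zero. It therefore restricts to a nonzero integer polynomial in these $N$ coordinates, and does not vanish at $B$. ∎

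*Proof of Theorem 3.* First let $A$ be transcendental. We have $|B|=h_1^B(0)=n$ and $J_{d+1}(B)=J_{d+1}(A)$. By Proposition 8,
$$\mathbb Q(A)=\mathbb Q(J_{d+1}(B))\subseteq\mathbb Q(B).$$
Lemma 9 shows that $B$ is generic. The algorithm receives the same input for $A$ and $B$ and is correct for both, so they are congruent.

Now let $\mathcal E\subset(\mathbb R^d)^n$ be the set of configurations for which the conclusion fails. By Lemma 2, $h_k(r)$ depends only on which of the finitely many conditions $\rho(S)\le r$ hold. Each is a first-order condition over the reals, and so is congruence. A competitor $B$ must have $n$ points. Hence $\mathcal E$ is semialgebraic by the Tarski–Seidenberg theorem [4]. It contains no transcendental configuration, so its interior is empty. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial. ∎

### 3.5 Stability of the inverse

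**Theorem 10.** *Let $A$ be transcendental with $n\ge d+2$. There is a constant $C_A$ such that every $n$-point set $B\subset\mathbb R^d$ satisfies*
$$\delta(A,B)\le d_{\rm iso}(A,B)\le C_A\,\delta(A,B).$$

*Proof.* The first inequality is (1). Suppose that the second fails, and choose sets $B_j$ with $d_{\rm iso}(A,B_j)>j\delta_j$, where $\delta_j=\delta(A,B_j)$.

The barcode of $B_j$ for $k=1$ has a finite bar of length at least $\operatorname{diam}(B_j)/(2n)$. Hence
$$\delta_j\ge\frac{\operatorname{diam}B_j}{4n}-\operatorname{diam}A,\qquad d_{\rm iso}(A,B_j)\le\operatorname{diam}A+\operatorname{diam}B_j .$$
It follows that the diameters are bounded and that $\delta_j\to0$. After translations, a subsequence converges to an $n$-tuple $B$. By (1), $B$ has the same barcodes as $A$. In particular its points are distinct, and it is congruent to $A$ by Theorem 3. After relabeling and applying an isometry, we may assume that $B_j\to A$.

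We identify subsets with their index sets. Let $w_A(T)\in J_{d+1}(A)$. Then $\frac12\sqrt{w_A(T)}$ is an endpoint of a bar of $A$. For large $j$, an optimal matching pairs this bar with a bar of $B_j$. The corresponding endpoint lies within $\delta_j$ and has the form $\frac12\sqrt{w_{B_j}(T')}$. Since $w_{B_j}\to w_A$, condition (G1) forces $T'=T$ for large $j$. Thus
$$w_{B_j}(T)-w_A(T)=O(\delta_j).$$

By Proposition 8, each squared distance of $A$ is a rational function over $\mathbb Q$ of these values $w_A(T)$, with nonzero denominator. As $A$ is transcendental, the same identity holds for all configurations near $A$. So the squared distances of $B_j$ and $A$ differ by $O(\delta_j)$. Near $A$, the coordinates in standard position are smooth functions of the squared distances, by the Gram–Schmidt formulas. Therefore $d_{\rm iso}(A,B_j)=O(\delta_j)$, a contradiction. ∎

## 4 Fewer covers

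We next show that the depth $d+1$ cannot be lowered, even by using higher homology or the maps between different covers.

**Theorem 11.** *Let $d\ge2$ and $n\ge d+2$.*

1. *If $A$ is transcendental, only finitely many congruence classes of finite sets in $\mathbb R^d$ have the same functions $h_1,\dots,h_d$ as $A$.*
2. *There is a nonempty open set $\mathcal U\subset(\mathbb R^d)^n$ with the following property. For every $A\in\mathcal U$, at least $2^{n-d-1}$ congruence classes of sets $B$ have $\mathrm{Cov}^{\le d}(B)$ weakly equivalent to $\mathrm{Cov}^{\le d}(A)$. For $\mathrm{Cov}^{\le K}$ with $1\le K<d$, there are uncountably many such classes.*

Call a sequence $a_1,\dots,a_n$ *nearly straight* if its steps $a_{i+1}-a_i$ are nonzero and the angles between consecutive steps sum to less than $\pi/2$. Such sequences resemble the tails of [26]. We will deform them by partial reflections, a standard obstruction to global rigidity [19].

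**Lemma 12.** *For a nearly straight sequence, $\mathrm{Cov}^{\le K}$ is determined up to weak equivalence by the distances $\|a_i-a_j\|$ with $|i-j|\le K$, indexed by $(i,j)$.*

*Proof.* Any two steps have positive inner product. So $\langle a_j-a_i,a_l-a_j\rangle>0$ for $i<j<l$, which says that $a_j$ lies inside the ball with diameter $a_ia_l$. Identifying sites with their indices, we obtain
$$\rho(S)=\tfrac12\|a_{\min S}-a_{\max S}\|.$$

Let $\mathcal I_{r,k}\subseteq\mathcal P_{r,k}$ be the subposet of intervals of indices. The order-preserving map $S\mapsto[\min S,\max S]$ is a retraction onto $\mathcal I_{r,k}$ that enlarges each set. Hence the inclusion induces a homotopy equivalence of order complexes.

For $k\le K$, let $\mathcal I'_{r,k}\subseteq\mathcal I_{r,k}$ consist of the intervals with at most $K+1$ elements. Remove the other intervals one at a time, in order of decreasing size. When $[i,j]$ is removed, its link is the order complex of its proper subintervals with at least $k$ elements. This link is the union of two cones with apexes $[i+1,j]$ and $[i,j-1]$. They intersect in a cone with apex $[i+1,j-1]$, since that interval has at least $K\ge k$ elements. The link is therefore contractible, and the removal preserves the homotopy type.

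The inclusions $\mathcal I'_{r,k}\subseteq\mathcal P_{r,k}$ are thus homotopy equivalences, and they are natural in $r$ and $k\le K$. The posets $\mathcal I'_{r,k}$ depend only on the stated distances. Theorem 1 completes the proof. ∎

*Proof of Theorem 11.* For the first part, let $\mathbb F$ be the countable field of real numbers algebraic over $\mathbb Q(J_d(A))$. Using only (G1), we show by induction on length that every $x_e$ lies in $\mathbb F$.

If $x_e\notin J_d(A)$, take the chain of Lemma 7 with $K=d$. All squared distances within each $X_i$ lie in $\mathbb F$ by induction. Move $A$ so that $X_1$ has coordinates in $\mathbb F$. A site in $X_{i+1}\setminus X_i$ is one of the two points at prescribed distances from $d$ affinely independent points of $X_i$. It is found by solving linear equations and one quadratic equation, so its coordinates lie in $\mathbb F$ too. Hence $x_e\in\mathbb F$.

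Now let $B$ have the same functions $h_1,\dots,h_d$. Then $|B|=n$ and $J_d(A)=J_d(B)\subset\mathbb Q(B)$, so $B$ is generic by Lemma 9. The argument above applies to $B$ and puts its squared distances in $\mathbb F$. The squared distance matrices of all such $B$ thus form a countable set. This set is semialgebraic, as in the proof of Theorem 3, so it is finite.

For the second part, let $\mathcal U$ consist of the nearly straight sequences in which any $d+1$ points are affinely independent and the first and last steps have different lengths. In a nearly straight sequence, $\{a_1,a_n\}$ is the unique farthest pair, and the distance from $a_1$ increases with the index. So a congruence between two such sequences preserves or reverses the order. If both have the step lengths of some $A\in\mathcal U$, it must preserve the order.

Fix $A\in\mathcal U$. For $1\le i\le n-d-1$, the $i$-th *flip* reflects $a_{i+d+1},\dots,a_n$ in the hyperplane through $a_{i+1},\dots,a_{i+d}$. It preserves all distances with index gap at most $d$. In particular, it preserves the affine independence of any $d+1$ consecutive points. Since $d\ge2$, it also preserves the angles between consecutive steps, so the sequence stays nearly straight. Among the distances with gap $d+1$, it changes $\|a_i-a_{i+d+1}\|$ and no other. Applying the $2^{n-d-1}$ subsets of flips therefore gives pairwise non-congruent sets. Lemma 12 shows that their truncations at depth $d$ are weakly equivalent.

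For $K<d$, move $a_n$ while keeping its distances to $a_{n-K},\dots,a_{n-1}$ fixed. It ranges over a sphere of dimension $d-K\ge1$. The squared distance to $a_{n-K-1}$ is a nonconstant affine function on this sphere, because $a_{n-K-1}$ is not in the affine hull of those $K$ points. Small motions stay in $\mathcal U$ and give uncountably many values of this distance. Lemma 12 applies again. ∎

**Remark 13.** The exceptional set in Theorem 3 cannot be removed in general, even if all $k$ are used. For collinear sites $t_1<\dots<t_n$, take $K=k$ in the proof of Lemma 12. The order complex of $\mathcal I'_{r,k}$ is then a disjoint union of paths, and
$$h_k(r)=\#\{i:t_{i+k-1}-t_i\le2r\}-\#\{i:t_{i+k}-t_i\le2r\}.$$
Consider the nine-point sets $\{c+b\}$ and $\{c-b\}$, where $b\in\{0,1,3\}$ and $c\in\{0,10,30\}$. They are not congruent. The bijection $(c+b,c'+b')\mapsto(c-b',c'-b)$ between their ordered pairs preserves both the difference of the points and the difference of their ranks. So the two sets have the same $h_k$ for every $k$.

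## 5 Reach and differentiability

Theorem 3 uses the fine structure of a finite sample. We now ask what can be read from the limiting bifiltration of the underlying space.

Let $M\subset\mathbb R^d$ be a compact $C^1$ submanifold without boundary, of dimension $1\le m<d$, and let $\mu$ be its uniform probability measure. Its multicover bifiltration [3] consists of the sets $\{x:\mu(B(x,r))\ge t\}$. The degree-zero homology at $(r,t)$ is nonzero exactly when $t\le Q(r)$, where
$$Q(r)=\max_{x\in\mathbb R^d}\mu(B(x,r)).$$

This function is robust to noise and outliers. Suppose that the empirical measure of $A$ has Prohorov distance less than $\eta$ from $\mu$. Directly from the definition of that distance, for $r\geq\eta$,
$$Q(r-\eta)-\eta\ \le\ \tfrac1n\max\{k:h^A_k(r)>0\}\ \le\ Q(r+\eta)+\eta .$$

Let $\omega$ be the volume of the unit $m$-ball. Define the *excess* and an associated scale by
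$$\operatorname{exc}(r)=\frac{\operatorname{vol}(M)\,Q(r)}{\omega r^m}-1,\qquad \tau(M)=\sup\{t>0:\operatorname{exc}(r)\le(r/t)^2\text{ for all }0<r\le t\},$$
with $\sup\emptyset=0$. Let $P_T$ denote the orthogonal projection onto a subspace $T$, and abbreviate $P_p=P_{T_pM}$. The manifold is of class $C^{1,\alpha}$ if $p\mapsto P_p$ is $\alpha$-Hölder.

Linear maps carry the Frobenius norm. The letters $c,C$ denote positive constants that depend only on $d$ and may change between occurrences. The meaning of "small $r$" may depend on $M$.

**Theorem 14.** *The function $Q$ determines $m$ and $\operatorname{vol}(M)$, and hence $\operatorname{exc}$ and $\tau(M)$. Moreover:*

1. *For $0<\alpha\le1$, the manifold $M$ is $C^{1,\alpha}$ if and only if $\operatorname{exc}(r)=O(r^{2\alpha})$ as $r\to0$.*
2. *We have $c\cdot\operatorname{reach}(M)\le\tau(M)\le C\cdot\operatorname{reach}(M)$.*

By contrast, the barcodes of the offsets of a closed convex plane curve record only its inradius.

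The idea of the proof is that a ball with a well-chosen center captures more volume wherever $M$ bends. We use the following consequence of compactness. Given $\lambda\in(0,1]$, let $r$ be small and let $T$ be close to $T_pM$, uniformly in $p\in M$. Then, with origin at $p$, there is a $C^1$ map $u$ from the closed $r$-disk in $T$ to $T^\perp$, with $u(0)=0$ and $\|\nabla u\|\le\lambda$, whose graph lies in $M$ and contains $M\cap B(p,r)$. Its area element $a=\det(\mathrm{Id}+\nabla u^T\nabla u)^{1/2}$ satisfies
$$1+(\tfrac12-\lambda^2)\|\nabla u\|^2\le a\le1+\|\nabla u\|^2.\tag{3}$$

We measure bending by
$$E(p,r)=\min_T\ r^{-m}\int_{M\cap B(p,r)}\|P_q-P_T\|^2\,dq,$$
where $T$ ranges over the $m$-dimensional subspaces.

**Lemma 15.** *For all small $r$ and all $p\in M$, we have $E(p,r)\le C\operatorname{exc}(r)$.*

*Proof.* Let $\lambda>0$ be a small constant, to be chosen depending only on $d$. Since $q\mapsto P_q$ is uniformly continuous, a minimizing plane $T$ tends to $T_pM$ as $r\to0$, uniformly in $p$. So we may write $M$ near $p$ as a graph over $T$, as above. Rescale so that $r=1$, and let $D$ be the unit disk in $T$. Let $\bar u$ be the mean of $u$ over $\partial D$, and let $F$ be the mean of $\nabla u$ over $D$. Put
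$$g=\|u-\bar u\|\le2\lambda,\qquad I=\int_D\|\nabla u-F\|^2 .$$

We first compare $E(p,1)$ and $F$ with $I$. For linear maps of norm at most one, the distance between the projections onto their graphs is comparable to the distance between the maps. The set $M\cap B(p,1)$ contains the graph of $u$ over $\frac12D$ and is contained in its graph over $D$. Using the graph of $F$ as a competitor for $T$, we get
$$c\int_{D/2}\|\nabla u\|^2\le E(p,1)\le CI.$$
Integrating $\|F\|^2\le2\|\nabla u\|^2+2\|\nabla u-F\|^2$ over $\frac12D$ then gives
$$\|F\|^2\le CI.\tag{4}$$

Next consider the unit ball centered at $(0,\bar u)$. It contains the graph of $u$ over
$$\Omega=\{z\in D:\|z\|^2+g(z)^2\le1\}.$$
Let $z=(1-t)\theta\notin\Omega$, with $\theta\in\partial D$ and $0\le t\le1$. Then $t(2-t)<g(z)^2$, so $t\le4\lambda^2$. We also have
$$g(z)^2\le(g(\theta)+\lambda t)^2\le g(\theta)^2+5\lambda^2t.$$
Thus $(2-9\lambda^2)t<g(\theta)^2$. In polar coordinates, this bounds the volume of $D\setminus\Omega$ by $(2-9\lambda^2)^{-1}\int_{\partial D}g^2$. Together with (3), we obtain
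$$\omega\operatorname{exc}(1)\ge\int_D(a-1)-\int_{D\setminus\Omega}a\ \ge\ (\tfrac12-\lambda^2)\int_D\|\nabla u\|^2-(\tfrac12+C\lambda^2)\int_{\partial D}g^2.\tag{5}$$

Put $v(z)=u(z)-\bar u-Fz$. This map has mean zero on $\partial D$, and $\int_D\nabla v=0$. By the divergence theorem, its components are orthogonal on $\partial D$ to all affine functions. They therefore expand in spherical harmonics of degree $j\ge2$. The harmonic extension of a spherical harmonic of degree $j$ has Dirichlet energy $j$ times its squared norm on the sphere, and harmonic extensions minimize this energy. Hence $\int_{\partial D}\|v\|^2\le I/2$. For $m=1$ the same bound holds, because $v$ vanishes on $\partial D$. By orthogonality,
$$\int_D\|\nabla u\|^2=\omega\|F\|^2+I,\qquad\int_{\partial D}g^2\le\omega\|F\|^2+I/2.$$

Substituting in (5) and using (4) yields
$$\omega\operatorname{exc}(1)\ge I/4-C\lambda^2(I+\|F\|^2)\ge I/8$$
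if $\lambda$ is small enough. Since $E(p,1)\le CI$, the lemma follows. ∎

*Proof of Theorem 14.* Suppose that a ball of radius $r$ contains a point $p\in M$. For small $r$, the part of $M$ in this ball projects injectively into an $r$-disk in $T_pM$. By (3),
$$\operatorname{exc}(r)\le C\max\{\|P_p-P_q\|^2: p,q\in M,\ \|p-q\|\le2r\}.\tag{6}$$
Lemma 15 shows that $\operatorname{exc}(r)\ge0$ for small $r$. So $\operatorname{exc}(r)\to0$, that is, $Q(r)\sim\omega r^m/\operatorname{vol}(M)$. This determines $m$ and $\operatorname{vol}(M)$.

*Regularity.* If $M$ is $C^{1,\alpha}$, then (6) gives $\operatorname{exc}(r)=O(r^{2\alpha})$. For the converse we use Campanato's argument [8]. Assume that $\operatorname{exc}(r)\le\Lambda^2r^{2\alpha}$ for small $r$. Let $P(p,r)$ be the projection onto a plane that attains $E(p,r)$. Take $p,q\in M$ with $\|p-q\|\le r/2$. The set $M\cap B(q,r/2)$ lies in $B(p,r)$ and has volume at least $cr^m$. The triangle inequality in $L^2$ of this set and Lemma 15 give
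$$\|P(p,r)-P(q,r/2)\|\le C\Lambda r^\alpha .$$
Take $q=p$ and sum over the radii $2^{-j}r$. Since $P(p,r)\to P_p$ as $r\to0$, we get $\|P(p,r)-P_p\|\le C_\alpha\Lambda r^\alpha$, where $C_\alpha$ depends only on $d$ and $\alpha$. Then take $r=2\|p-q\|$. After enlarging $C_\alpha$, we conclude that
$$\|P_p-P_q\|\le C_\alpha\Lambda\|p-q\|^\alpha\tag{7}$$
whenever $\|p-q\|$ is small. So $M$ is $C^{1,\alpha}$.

*Lower bound on $\tau$.* Both $\tau$ and the reach scale linearly with $M$, so we may assume that $\operatorname{reach}(M)=1$. We use two known facts about such manifolds [5, 20]. Projection to $T_pM$ is injective on the points of $M$ at distance less than $1$ from $p$. For such a point $q$, the angle between $T_pM$ and $T_qM$ is at most $2\arcsin(\|p-q\|/2)$. The argument for (6) is therefore valid for all $r\le c$ and gives $\operatorname{exc}(r)\le Cr^2$. Hence $\tau(M)\ge c$.

*Upper bound on $\tau$.* By scaling, it suffices to assume that $\operatorname{exc}(r)\le r^2$ for $r\le1$ and to prove that $\operatorname{reach}(M)\ge c$. By (7) with $\alpha=\Lambda=1$, the projection $P_q$ changes by at most $C\ell$ along any path of length $\ell$ in $M$.

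Fix $\lambda\leq\frac12$ with $2(1+2\lambda)^{-d}>\frac32$. There is an $s\le\frac14$, depending only on $d$, such that each $p\in M$ lies on a graph $\Sigma_p\subseteq M$ over the closed $10s$-disk in $T_pM$ with
$$\|\nabla u(z)\|\le C\|z\|\le\lambda/2.$$
To see this, enlarge the disk of a local graph. As long as the slope is at most $\lambda$, the radial path to the point over $z$ has length at most $2\|z\|$, which gives the displayed bound. Since $M$ is compact and has no boundary, the inverse function theorem then lets us enlarge the disk further. Note that a path in $M$ that starts at $p$ and has length less than $10s$ cannot leave $\Sigma_p$.

We claim that every $q\in M$ with $\|q-p\|\le\lambda s$ lies on $\Sigma_p$. Suppose not, and consider the parts of $\Sigma_p$ and $\Sigma_q$ over the disks of radius $s$. They are disjoint, since otherwise a path of length at most $4s$ would join $p$ to $q$. Each has volume at least $\omega s^m$, and both lie in $B(p,r)$ for $r=(1+2\lambda)s\le\frac12$. So $\operatorname{exc}(r)>\frac12>r^2$, a contradiction.

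It follows that $\operatorname{dist}(q-p,T_pM)\le C\|q-p\|^2$ when $\|q-p\|\le\lambda s$. For all other $q$, this distance is at most $\|q-p\|\le\|q-p\|^2/(\lambda s)$. Federer's formula [16, Theorem 4.18] now gives
$$\operatorname{reach}(M)=\inf_{p\ne q}\frac{\|q-p\|^2}{2\operatorname{dist}(q-p,T_pM)}\ge c.\qquad∎$$

## 6 Conclusion

For almost every point set in $\mathbb R^d$ with at least $d+2$ points, the component counts of the first $d+1$ covers are a complete isometry invariant, and no smaller depth has this property. In particular, these counts determine all deeper covers and all their homology modules. By [11], they can be computed from a complex of size $O(n^{\lceil d/2\rceil})$.

Several questions remain. Our algorithm relies on exhaustive search, and its exponent is too large for practical use. It ignores the levels at which jumps occur and the maps between levels, both of which might help to locate cells. We have no explicit bound on the constant $C_A$ of Theorem 10. Remark 13 concerns Hilbert functions only, and we do not know whether the weak equivalence type of the full bifiltration determines every finite set.

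Theorem 14 assumes a uniform measure and provides no finite-sample rate for estimating the reach. It would be useful to know how much of it survives for an unknown density, and whether the whole bifiltration determines the reach exactly.
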